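\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[Magnetic billiards]
{Magnetic billiards: a short proof of polynomial non-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bialy, Mironov and Shalom proved that if a billiard in a strong constant magnetic field has an integral polynomial in momenta, then the two curves parallel to the boundary at the Larmor distance are ovals of non-singular affine algebraic curves. Using their theorem, Bhandari recently showed that the boundary is a circle. We give a short self-contained proof of both results. The main point is that the Fourier coefficients of the integral satisfy a linear system with constant coefficients, and repeated differentiation of this system shows that they are polynomials. The proof works for every magnitude of the field.
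\end{abstract}

\maketitle

\section{\bf Introduction and main results}

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded domain, not necessarily convex, whose boundary $\gamma$ is a smooth simple closed curve. In a constant magnetic field of magnitude $\beta>0$, a particle of unit speed travels counterclockwise along Larmor circles of radius $r=1/\beta$ and bounces off $\gamma$ elastically. This is the magnetic billiard of Robnik and Berry \cite{BR}. The field is called strong if
\begin{equation}\label{assumption}
r<\frac{r_0}{2},
\end{equation}
where $r_0$ is the largest radius of a tubular neighborhood of $\gamma$.

\begin{example}
Let $z$ be the position and $v$ the velocity of the particle. If $\gamma$ is a circle about the origin, then $|z+irv|^2$ is an integral of the billiard. It is the squared distance from the origin to the Larmor center.
\end{example}

Bialy and Mironov \cite{BM0} conjectured that there are no other integrable tables, and studied integrals polynomial in momenta for weak fields. The strong field case was treated by Bialy, Mironov and Shalom \cite{BMS}. Their main theorem, which is Corollary \ref{ovals} below, rules out polynomial integrals of a non-circular table for all but finitely many $\beta$. Recently Bhandari \cite{Bh} removed the exceptional values under the assumption (\ref{assumption}). His proof takes the main theorem of \cite{BMS} as an input, together with three auxiliary results of that paper.

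We prove the following theorem without using any of these results. Polynomial integrals are understood as in \cite{BMS}, see Definition \ref{def}.

\begin{theorem}\label{main}
Let $\beta>0$ be arbitrary. If the magnetic billiard in $\Omega$ has a non-constant polynomial integral, then $\gamma$ is a circle.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{BMS}}]\label{ovals}
If {\rm(\ref{assumption})} holds and the billiard has a non-constant polynomial integral, then the parallel curves $\gamma_{\pm r}$ are real ovals of affine algebraic curves without singular points in $\mathbb C^2$.
\end{corollary}

Let us compare the methods. In \cite{BMS} the integral is transferred to the annulus of Larmor centers. The resulting function is shown to be smooth, then to be a polynomial (by Hadamard's lemma and a recurrence for Fourier coefficients), and then to be constant on $\gamma_{\pm r}$. Finally, a third order expansion of the reflection law gives an identity for its Hessian. In \cite{Bh} one further bounds the bidegree of this polynomial, recovers $\gamma$ from its parallel curves as an analytic and algebraic curve, and works on the normalization.

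We need none of these steps. We stay inside the table and differentiate the equation which says that the integral is conserved (Section \ref{proofs}). This gives at once the two leading Fourier coefficients of the integral, with sharp bounds on their degrees. An algebraic equation of $\gamma$ is then obtained by eliminating the tangent vector from two boundary conditions. These are the new points of the proof, and they are the reason why (\ref{assumption}) can be dropped.

The remaining ideas are due to Bhandari \cite{Bh}: to use only the two leading modes of the reflection law, to count the roots of the top coefficient, and to show by comparing orders at infinity that these roots coincide, which forces a circle. We prove these steps in full, using one Puiseux series in place of the normalization. The Fourier expansion of the conservation equation is standard (see \cite{GK}), and the holomorphy of the top coefficient goes back to Birkhoff and Kolokoltsov \cite{K}.

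\section{Preliminary notions and results}\label{S2}

\subsection{Parallel curves}
Orient $\gamma$ counterclockwise, let $s$ be the arc length, and let $\tau=\dot\gamma(s)$ be the unit tangent vector, viewed as a complex number. The parallel curves are
$$\gamma_t(s)=\gamma(s)+it\tau(s).$$
A circle of radius $r$ can be tangent to $\gamma$ only if its center lies on $\gamma_{+r}\cup\gamma_{-r}$. Put
$$\Omega_+=\{z\in\Omega:\ \operatorname{dist}(z,\gamma)<2r\}.$$
Under (\ref{assumption}) this is the annulus between $\gamma$ and $\gamma_{+2r}$. It is connected for every $r$, because the shortest segment from any of its points to $\gamma$ leads, inside $\Omega_+$, to a thin collar of $\gamma$.

\subsection{Polynomial integrals}
Write $v=v_1+iv_2=e^{i\theta}$. Between collisions the motion is given by $\dot z=v$, $\dot\theta=\beta$. At a point of $\gamma$ the velocity $v$ is replaced by $\tau^2\bar v$.

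\begin{definition}\label{def}
A \emph{polynomial integral} is a real function $\Phi(z,v)$, where $z\in\overline{\Omega}_+$ and $|v|=1$, which is a polynomial in $v_1,v_2$ with coefficients in $C^\infty(\overline\Omega_+)$ and has two properties:

1. $\Phi$ is constant, up to the next collision, along every Larmor arc which enters $\Omega$ transversally to $\gamma$.

2. $\Phi(z,v)=\Phi(z,\tau^2\bar v)$ for all $z\in\gamma$ and $|v|=1$.
\end{definition}

From now on $\Phi$ is a non-constant polynomial integral. Since $|v|=1$, it has a finite Fourier expansion
\begin{equation}\label{fourier}
\Phi=\sum_{k=-N}^{N}a_k(z)\,\bar v^{\,k},\qquad a_{-k}=\overline{a_k},\qquad a_N\not\equiv0 .
\end{equation}
Property 1 determines the form of the two leading coefficients.

\begin{theorem}\label{leading}
We have $N\geq1$, and there are polynomials $p,q\in\mathbb C[z]$ of degree at most $N$ such that on $\overline\Omega_+$
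$$a_N=p(z),\qquad a_{N-1}=i\beta N\big(\bar z\,p(z)-q(z)\big).$$
\end{theorem}

The proof is in Section \ref{proofs}. Property 2 then gives the following.

\begin{proposition}\label{prop}
The polynomial $p$ has degree exactly $N$, and all its roots lie in $\Omega$. Thus the rational function $R=q/p$ has no poles on $\gamma$ or at infinity. Along $\gamma$ we have
\begin{equation}\label{boundary}
p(z)\,\bar\tau^{N}\in\mathbb R,\qquad \big(\bar z-R(z)\big)\,\tau\in i\mathbb R .
\end{equation}
\end{proposition}

\section{Proof of Proposition \ref{prop} and Corollary \ref{ovals}}

\begin{proof}[Proof of Proposition \ref{prop}]
Comparing the coefficients of $\bar v^{\,k}$ in property 2, we get $a_k=\overline{a_k}\,\tau^{2k}$ on $\gamma$. In other words, $a_k\bar\tau^{k}$ is real for every $k$. For $k=N$ this is the first relation in (\ref{boundary}).

Let $z_1,\dots,z_d$ be the roots of $p$, listed with multiplicity, so that $d\leq N$. On $\gamma$, away from the roots, $\arg p\equiv N\arg\tau\pmod\pi$. Since $\tau$ makes one full turn along $\gamma$, we obtain
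$$\sum_{j=1}^{d}\int_\gamma d\arg(z-z_j)=2\pi N .$$
The $j$-th integral equals $2\pi$ if $z_j\in\Omega$, and $0$ if $z_j\notin\overline\Omega$. It equals $\pi$ if $z_j\in\gamma$: a detour around $z_j$ along a small circular arc outside $\Omega$ makes the total $2\pi$, and this arc contributes $\pi+o(1)$. Hence $d=N$ and all the $z_j$ lie in $\Omega$.

Finally, the quotient of the real numbers $a_{N-1}\bar\tau^{N-1}$ and $a_N\bar\tau^N$ is $i\beta N(\bar z-R(z))\tau$. This gives the second relation in (\ref{boundary}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ovals}]
By Theorem \ref{main}, $\gamma$ is a circle. We may assume that it is centered at the origin. Its radius $\rho$ equals $r_0$, so $\rho>r$. Then $\gamma_{\pm r}$ are the real loci of the conics $x^2+y^2=(\rho\mp r)^2$, which are non-singular in $\mathbb C^2$.
\end{proof}

\section{\bf Proof of main Theorem \ref{main}}

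It is enough to prove the following lemma.

\begin{lemma}\label{root}
The polynomial $p$ has the form $c\,(z-z_0)^N$.
\end{lemma}

Indeed, by Proposition \ref{prop} the function $c\big((z-z_0)\bar\tau\big)^N$ is then real and nowhere zero on $\gamma$. So the angle between $z-z_0$ and $\tau$ takes finitely many values, and is constant by continuity. At the point of $\gamma$ farthest from $z_0$ it is a right angle. Hence it is a right angle everywhere, and $|z-z_0|$ is constant on $\gamma$.

\begin{proof}[Proof of Lemma \ref{root}]
Let $c$ be the leading coefficient of $p$, and let $p^*$, $R^*$ be obtained from $p$, $R$ by conjugating all coefficients. With $w=\bar z$, the relations (\ref{boundary}) on $\gamma$ read
\begin{equation}\label{two}
p(z)\,\bar\tau^{2N}=p^*(w),\qquad w-R(z)+\big(z-R^*(w)\big)\bar\tau^2=0 .
\end{equation}

1) Eliminating $\bar\tau^2$ from (\ref{two}), we find that on $\gamma$
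\begin{equation}\label{algebraic}
p(z)\big(w-R(z)\big)^N=p^*(w)\big(R^*(w)-z\big)^N .
\end{equation}
Suppose that (\ref{algebraic}) is an identity in the independent variables $z,w$. Dividing by $w^N$ and letting $w\to\infty$, we get $p(z)=\bar c\,(R^*(\infty)-z)^N$, and the lemma is proved. So we may assume that (\ref{algebraic}) is a non-trivial algebraic equation of $\gamma$.

2) Choose a non-zero polynomial $f(z,w)$ of least degree such that $f(z,\bar z)=0$ on some arc of $\gamma$. It must involve $w$, so by minimality $f_w(z,\bar z)\neq0$ at some point of this arc. Near that point the implicit function theorem gives a holomorphic function $S$ with $f(z,S(z))=0$ and with $S(z)=\bar z$ on $\gamma$ (the Schwarz function of $\gamma$). Differentiating along $\gamma$, we get $S'=\bar\tau^2$. By (\ref{two}) and the identity theorem,
\begin{gather}
p(z)\,(S')^N=p^*(S),\label{ode1}\\
S-R(z)+\big(z-R^*(S)\big)S'=0.\label{ode2}
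\end{gather}

3) Being algebraic, $S$ can be continued analytically to a neighborhood of infinity, where it is given by a convergent Puiseux series $\sum_{j\geq j_0}b_jz^{-j/n}$ (see \cite[Chapter 8]{A}). Equations (\ref{ode1}) and (\ref{ode2}) are preserved by the continuation. Since $S$ is not constant, the series has a leading non-constant term $bz^\alpha$, with $b\neq0$ and $\alpha\neq0$. Then $S'\sim\alpha bz^{\alpha-1}$ as $z\to\infty$.

If $\alpha>0$, then $S\sim bz^\alpha$, while $R(z)$ and $R^*(S)$ stay bounded. The left-hand side of (\ref{ode2}) is then asymptotic to $(1+\alpha)bz^\alpha$, so it cannot vanish.

Therefore $\alpha<0$, and $S-w_0\sim bz^\alpha$ for some $w_0\in\mathbb C$. Let $m\geq0$ be the order of vanishing of $p^*$ at $w_0$. The left-hand side of (\ref{ode1}) has exact order $|z|^{N+N(\alpha-1)}=|z|^{N\alpha}$, and the right-hand side has exact order $|z|^{m\alpha}$. Hence $m=N$, that is, $p(z)=c\,(z-\bar w_0)^N$.
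\end{proof}

\section{Proof of Theorem \ref{leading}}\label{proofs}

Write $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\bar z$, and set $a_k=0$ for $|k|>N$.

\begin{lemma}\label{transport}
In $\Omega_+$ the coefficients of $\Phi$ satisfy
\begin{equation}\label{system}
\partial a_{k+1}+\dbar a_{k-1}=i\beta k\,a_k,\qquad k\in\mathbb Z .
\end{equation}
\end{lemma}

\begin{proof}
The derivative along the flow is $X=v\partial+\bar v\dbar+\beta\partial_\theta$, and (\ref{system}) is the equation $X\Phi=0$ written in terms of (\ref{fourier}).

Let $W$ be the open set of pairs $(z,v)$, $z\in\Omega_+$, whose full Larmor circle contains a point outside $\overline\Omega$. The set $\gamma_{+r}\cup\gamma_{-r}$ has zero area, so for a dense subset of $W$ this circle is transversal to $\gamma$. Following such a circle backwards from $z$ until it meets $\gamma$, we see that property 1 applies. Thus $X\Phi=0$ on a dense subset of $W$, and hence on $W$.

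Every $z\in\Omega_+$ is at distance less than $2r$ from some point outside $\overline\Omega$, and a circle of radius $r$ passes through these two points. So the trigonometric polynomial $X\Phi(z,\cdot)$ vanishes on an interval of directions, and therefore vanishes identically.
\end{proof}

Call a sequence of complex functions $(u_k)$ on $\Omega_+$ a \emph{solution in $[m,n]$} if it satisfies (\ref{system}) and $u_k=0$ for $k\notin[m,n]$. The equations with $k=m-1$ and $k=n+1$ then give $\partial u_m=0$ and $\dbar u_n=0$. Since the system has constant coefficients, it can be differentiated, and we conclude:
\begin{equation}\label{shift}
\begin{array}{l}
(\partial u_k)\ \text{is a solution in }[m+1,n],\\[2pt]
(\dbar u_k)\ \text{is a solution in }[m,n-1].
\end{array}
\end{equation}

\begin{lemma}\label{positive}
A solution in $[m,n]$ with $m\geq1$ is zero.
\end{lemma}

\begin{proof}
We use induction on $n-m$, the case $n<m$ being trivial. By (\ref{shift}) and the induction hypothesis, all $\partial u_k$ and $\dbar u_k$ vanish. Then (\ref{system}) gives $\beta k\,u_k=0$, so $u_k=0$ for $k\geq1$.
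\end{proof}

\begin{proof}[Proof of Theorem \ref{leading}]
The sequence $(a_k)$ is a solution in $[-N,N]$. If $N=0$, then $\partial a_0=\dbar a_0=0$ and $\Phi$ is constant. So $N\geq1$. The equations (\ref{system}) with $k=N+1$ and $k=N$ are
$$\dbar a_N=0,\qquad \dbar a_{N-1}=i\beta N a_N .$$
Hence the functions $p=a_N$ and $q=\bar z\,p-a_{N-1}/(i\beta N)$ are holomorphic in $\Omega_+$.

Applying (\ref{shift}) $N+1$ times, we see that $(\partial^{N+1}a_k)$ is a solution in $[1,N]$. By Lemma \ref{positive} it is zero, and so $p^{(N+1)}=q^{(N+1)}=0$. As $\Omega_+$ is connected, $p$ and $q$ are polynomials of degree at most $N$. The formulas for $a_N$ and $a_{N-1}$ extend to $\overline\Omega_+$ by continuity.
\end{proof}

\begin{remark}
It is suggested in \cite{BMS}, after Theorem 2.4, that the coefficients of $\Phi$ need only be continuous on $\overline\Omega_+$. This is indeed enough for Theorem \ref{main}. In the proof of Lemma \ref{transport}, invariance of $\Phi$ under the flow for short times extends from the dense subset to $W$ by continuity. So $X\Phi=0$ on $W$ in the sense of distributions. Pairing with a test function of $z$ with small support, we again get a trigonometric polynomial vanishing on an interval. Thus (\ref{system}) holds in the sense of distributions. The rest of this section applies to distributions without change, since a distribution annihilated by $\dbar$ is a holomorphic function.
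\end{remark}

\begin{thebibliography}{9}

\bibitem{A} L. V. Ahlfors, \emph{Complex Analysis}, 3rd ed., McGraw-Hill, 1979.

\bibitem{Bh} D. Bhandari, Polynomial rigidity of strong-field magnetic billiards, arXiv:2609.18937 (2026).

\bibitem{BM0} M. Bialy, A. E. Mironov, Algebraic non-integrability of magnetic billiards, arXiv:1605.03372 (2016).

\bibitem{BMS} M. Bialy, A. E. Mironov, L. Shalom, Magnetic billiards: Non-integrability for strong magnetic field; Gutkin type examples, arXiv:2001.02119 (2020).

\bibitem{GK} V. Guillemin, D. Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, \emph{Topology} 19 (1980), 301--312.

\bibitem{K} V. N. Kolokoltsov, Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities, \emph{Math. USSR-Izv.} 21 (1983), 291--306.

\bibitem{BR} M. Robnik, M. V. Berry, Classical billiards in magnetic fields, \emph{J. Phys. A} 18 (1985), 1361--1378.

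\end{thebibliography}

\end{document}
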